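\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lb}{\label}
\newcommand{\ol}{\overline}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bfe}{{\bf e}}
\newcommand{\cD}{{\cal D}}

\newtheorem{Prop}{Proposition}

\begin{document}
\title{Rayleigh's Criterion Rules Out Anomalous Dissipation\\
in Axisymmetric Couette Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that axisymmetric Navier-Stokes flows between rotating cylinders have no
dissipative anomaly whenever the wall speeds satisfy Rayleigh's criterion. The flows
may be unsteady and of any amplitude, and the gap is arbitrary. In inviscid units the
mean torque is $O(Re^{-1})$ for co-rotating cylinders, which is optimal, and
$O(Re^{-2/3})$ when the inner cylinder is at rest. The background method gives $O(1)$
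in both cases. Outside the stable range we obtain a bound whose inviscid limit vanishes
at both edges of that range. The proofs rest on an exact balance for the kinetic energy
minus the mean square circulation. This balance also excludes a dissipative anomaly in
any container driven only by its outermost cylindrical wall, and it has a
three-dimensional analogue for convection in water near its density maximum.
\end{abstract}

\section{Introduction}

Conservation laws of an ideal fluid often continue to constrain a viscous one. A classical
example is Rayleigh's criterion \cite{Rayleigh17}. Kelvin's theorem, applied to material
circles about an axis, shows that a rotating flow is stable to axisymmetric displacements
when the square of its circulation increases outward. Synge \cite{Synge38} extended this
conclusion to infinitesimal disturbances of viscous Couette flow. Joseph and Hung
\cite{JosephHung71} used a weighted energy to obtain nonlinear stability results for
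axisymmetric disturbances between co-rotating cylinders. It is natural to ask what the
criterion implies for flows that are far from the laminar one. In particular, can such a flow
dissipate energy at a rate that stays positive as the Reynolds number $Re$ tends to infinity?

The rigorous upper bounds on the torque do not answer this question. Those of Nickerson
\cite{Nickerson69} and Constantin \cite{Constantin94}, the latter based on the background
method \cite{DoeringConstantin92}, are of order one in inviscid units. So are the optimized
bounds of Ding and Marensi \cite{DingMarensi19} and Kumar \cite{Kumar22}. The constraints
behind these bounds are unchanged when a rigid rotation is added to the flow, and therefore
they cannot tell whether it is the inner or the outer cylinder that turns. Restricting them
to axisymmetric fields does not remove this invariance. Busse \cite{Busse07} did capture the
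effect of rotation for streamwise-independent fields, by separating two energy balances, in
the plane geometry that models a narrow gap between nearly co-rotating cylinders. In that
geometry the centrifugal force is linear in the circulation. In a true annulus it is
quadratic, and the difference is most serious when the inner cylinder is at rest.

We answer the question here for axisymmetric solutions. Throughout the Rayleigh-stable range,
for every radius ratio and all initial data, the mean torque and the mean dissipation are
$O(Re^{-2/3})$. They are $O(Re^{-1})$, the laminar order, if the inner cylinder is not at
rest (Proposition 3). To our knowledge, no bound tending to zero was previously available for
a finite gap with the inner cylinder at rest. We also show that the anomaly is absent in a
container of any shape whose moving wall is its outermost cylinder, even with stationary end
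plates (Proposition 2). The restriction to axisymmetric solutions is essential to our proof,
and we do not settle the corresponding three-dimensional problem.

The argument is elementary. It is modelled on the theorem of Paparella and Young
\cite{PaparellaYoung02} that horizontal convection is not turbulent, and on the heat-flux bound
which Siggers, Kerswell and Balmforth \cite{Siggersetal04} derived from the same balance. We
transfer their reasoning by the analogy between rotation and stratification \cite{Veronis70}.
Because the centrifugal force is quadratic, the balance that we obtain controls the gradient of
the circulation as well as that of the meridional velocity. This extra term is what yields the
exponent $2/3$.

\section{The Weighted Energy Balance}

We use cylindrical coordinates $(r,\phi,z)$. The flow domain $D$ is either a bounded solid of
revolution with smooth boundary, or the gap between two coaxial cylinders with periodic
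conditions in $z$. In the second case the pressure is also periodic. The closure of $D$ does
not meet the axis, and the unit of length is chosen so that the largest value of $r$ on it is 1.
An axisymmetric velocity field is written as
$$ \bu=\bv+\frac{\Gamma}{r}\,\bfe_\phi,\qquad \bv=v_r\bfe_r+v_z\bfe_z, $$
so that $2\pi\Gamma$ is the circulation around a circle centered on the axis. The Navier-Stokes
equations become
\begin{eqnarray}
\partial_t\Gamma+\bv\cdot\nabla\Gamma &=& \nu\Big(\Delta\Gamma-\frac{2}{r}\partial_r\Gamma\Big)
   \;=\;\nu r^2\,\nabla\cdot\big(r^{-2}\nabla\Gamma\big), \lb{gam}\\
\partial_t\bv+(\bv\cdot\nabla)\bv+\nabla p &=& \nu\Delta\bv+\frac{\Gamma^2}{r^3}\bfe_r,
   \qquad \nabla\cdot\bv=0. \lb{mer}
\end{eqnarray}
All operators are the three-dimensional ones. The no-slip conditions are $\bv={\bf 0}$ and
$\Gamma=\Gamma_b$ on $\partial D$, where $\Gamma_b$ is smooth, axisymmetric and independent of
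time. We choose the unit of velocity so that $\max|\Gamma_b|=1$, and then $\nu=1/Re$.

Since the axis is excluded, the problem has the regularity theory of two-dimensional flow, and
axisymmetric solutions are global \cite{Ladyzhenskaya68}. By a {\it solution} we mean an
axisymmetric solution which is smooth up to the boundary for $t>0$ and attains its initial
value $\bu_0$ in $L^2$. Norms without a subscript are those of $L^2(D)$. The rate of dissipation is
$$ \cD=\frac{\nu}{2}\int_D|\nabla\bu+(\nabla\bu)^\top|^2 . $$
We introduce the weight $w=r^{-2}-1\geq 0$ and the quantities
$$ F=\frac12\int_D\big(|\bv|^2+w\Gamma^2\big),\quad V=\int_D|\nabla\bv|^2,\quad
   W=\int_D w|\nabla\Gamma|^2,\quad S=\int_D|\nabla\Gamma|^2. $$
Thus $F$ is the kinetic energy minus $\frac12\int\Gamma^2$. The subtracted integral is conserved
by ideal flow, as a consequence of Kelvin's theorem, or of particle-relabelling symmetry
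\cite{Salmon88}. Its coefficient has been chosen to cancel the work done by a wall at $r=1$.

\begin{Prop} Every solution satisfies, for $t>0$,
\be \frac{dF}{dt}+\nu(V+W)=\nu\oint_{\partial D}
    \Big(w\,\Gamma\,\partial_n\Gamma+\frac{n_r}{r}\,\Gamma^2\Big)dA, \lb{balance} \ee
where $n$ is the outward normal. If $\Gamma_b$ vanishes wherever $r<1$, then
\be \frac{dF}{dt}+\nu(V+W)=\nu K,\qquad K=\oint_{\partial D}\Gamma_b^2\,dA, \lb{balance-K} \ee
and, for every $\nu>0$ and all initial data,
\be \lim_{T\to\infty}\frac1T\int_0^T(V+W)\,dt=K. \lb{exact} \ee
\end{Prop}

\noindent {\it Proof:} Multiplying (\ref{mer}) by $\bv$ gives
\be \frac{d}{dt}\int_D\frac{|\bv|^2}{2}+\nu V=\int_D\frac{\Gamma^2v_r}{r^3}. \lb{e1} \ee
Multiplying the second form of (\ref{gam}) by $\Gamma/r^2$ gives
\be \frac{d}{dt}\int_D\frac{\Gamma^2}{2r^2}+\nu\int_D\frac{|\nabla\Gamma|^2}{r^2}
   =-\int_D\frac{\Gamma^2v_r}{r^3}+\nu\oint_{\partial D}\frac{\Gamma\partial_n\Gamma}{r^2}\,dA.
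   \lb{e2} \ee
Finally, we multiply the first form of (\ref{gam}) by $\Gamma$. Since
$(2/r)\Gamma\partial_r\Gamma=\nabla\cdot(\Gamma^2\bfe_r/r)$, the result is
\be \frac{d}{dt}\int_D\frac{\Gamma^2}{2}+\nu S
   =\nu\oint_{\partial D}\Big(\Gamma\partial_n\Gamma-\frac{n_r}{r}\Gamma^2\Big)dA. \lb{e3} \ee
Adding (\ref{e1}) to (\ref{e2}) and subtracting (\ref{e3}) proves (\ref{balance}). Under the
further hypothesis, $w\Gamma=0$ on all of $\partial D$, and $r=n_r=1$ wherever $\Gamma_b\neq0$.
This gives (\ref{balance-K}).

The maximum principle for (\ref{gam}) bounds $|\Gamma|$ uniformly for $t\geq1$. The right side
of (\ref{e1}) is therefore at most a constant times $\|\bv\|$. By Poincar\'e's inequality,
$\|\bv\|$ is bounded for $t\geq1$, and so are the time averages of $V$. These qualitative
bounds hold for any $\Gamma_b$. In particular $F$ is bounded, and (\ref{exact}) follows by
averaging (\ref{balance-K}). $\Box$

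\vspace{.2in}

\noindent The viscosity does not appear in (\ref{exact}). Away from the moving wall, the mean
square velocity gradient is thus bounded independently of the Reynolds number. Any anomalous
dissipation would have to occur in a thin layer on that wall, where the weight $w$ degenerates.
We show next that this cannot happen either.

\section{The Zero-Viscosity Limit}

Suppose that the moving part of the boundary is a piece of the outermost cylinder. Precisely,
assume that $\Gamma_b$ vanishes outside $\{r=1,\ z\in I\}$, where $I$ is a closed interval or
the whole period, and that
$$ \{1-h<r<1,\ z\in I\}\subset D $$
for some $h\in(0,1)$. The wall speed may depend on $z$ and may change sign. The remaining walls
are at rest and have any shape.

\begin{Prop} There is a constant $C$, depending only on $D$, $h$ and $\Gamma_b$, such that for
$\nu\leq h^{3/2}$ every solution satisfies
\be \limsup_{T\to\infty}\frac1T\int_0^T\cD\,dt\leq C\nu^{1/3}. \lb{long} \ee
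If $\|\bu_0\|\leq1$, then also, for every $T>0$,
\be \|\bu(T)\|^2+\int_0^T\cD\,dt\leq C(1+T)\big(\nu+\|\bu_0\|^2\big)^{1/3}. \lb{short} \ee
\end{Prop}

\noindent {\it Proof:} For $0<\delta\leq h$, define the background
$$ \tau=\Gamma_b(z)\Big(1-\frac{1-r}{\delta}\Big)_+\quad\mbox{for } z\in I, $$
with $\tau=0$ for $z\notin I$. It is Lipschitz, it agrees with $\Gamma_b$ on $\partial D$, and
it is supported in the layer $L_\delta=\{1-\delta\leq r\leq1,\ z\in I\}$. We have
$|\nabla\tau|\leq C/\delta$, so that $\|\nabla\tau\|^2\leq C/\delta$, and also
$\|\tau\|^2\leq C\delta$.

Put $\theta=\Gamma-\tau$, which vanishes on $\partial D$, and multiply (\ref{gam}) by $2\theta$.
Both $\bv$ and $\bfe_r/r$ are divergence-free, and
$2\nabla\Gamma\cdot\nabla\theta=|\nabla\Gamma|^2+|\nabla\theta|^2-|\nabla\tau|^2$. Hence
\be \frac{d}{dt}\|\theta\|^2+\nu S+\nu\|\nabla\theta\|^2
   =\nu\|\nabla\tau\|^2-2\int_D\theta\Big(\bv+\frac{2\nu}{r}\bfe_r\Big)\cdot\nabla\tau.
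   \lb{bg} \ee
Poincar\'e's inequality on radial segments gives
$$ \|\theta\|_{L^2(L_\delta)}\leq C\delta\|\nabla\theta\|,\qquad
   \|\bv\|_{L^2(L_\delta)}\leq C\delta V^{1/2}. $$
The last term in (\ref{bg}) is therefore at most
$C(\delta V^{1/2}+\nu\delta^{1/2})\|\nabla\theta\|$. By Young's inequality,
\be \frac{d}{dt}\|\theta\|^2+\nu S\leq \frac{C\nu}{\delta}+\frac{C\delta^2}{\nu}V. \lb{bg2} \ee
On the other hand, (\ref{balance-K}) gives
\be F(T)+\nu\int_0^TV\,dt\leq C\|\bu_0\|^2+\nu KT. \lb{Fbound} \ee
Integrating (\ref{bg2}) and inserting (\ref{Fbound}), we find
\be \|\theta(T)\|^2+\nu\int_0^TS\,dt\leq C\Big[\|\bu_0\|^2+\delta+\frac{\nu T}{\delta}
   +\frac{\delta^2}{\nu^2}\big(\|\bu_0\|^2+\nu T\big)\Big]. \lb{Sbound} \ee

Poincar\'e's inequality, applied with the background of fixed width $h$, gives
$\|\Gamma\|^2\leq C(S+1)$. Since $r$ is bounded below, it follows that
$\cD\leq C\nu(V+S+1)$. The choice $\delta=\nu^{2/3}$ in (\ref{Sbound}), together with
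(\ref{Fbound}), now proves (\ref{long}).

For (\ref{short}), let $e=\nu+\|\bu_0\|^2\leq2$ and choose $\delta=\nu e^{-1/3}\leq\nu^{2/3}$.
The right sides of (\ref{Fbound}) and (\ref{Sbound}) are then at most $C(1+T)e^{1/3}$. It remains
only to note that $\|\bu\|^2\leq C(F+\|\theta\|^2+\delta)$. $\Box$

\vspace{.2in}

\noindent Estimate (\ref{short}) establishes an inviscid limit in the presence of a boundary
layer. If the wall is started impulsively, and the axisymmetric initial data tend to zero in $L^2$
at any rate, then the solutions converge in the energy norm to the Euler solution at rest. By the
theorem of Kato \cite{Kato84}, such convergence is closely tied to the vanishing of the dissipation.
Here both hold with no assumption of analyticity or of stability for the layer, although a wall
speed that depends on $z$ drives a secondary meridional flow.

\section{The Torque in Couette Flow}

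We now take $D=\{\eta<r<1\}$, periodic in $z$, with constant boundary values $\Gamma_1$ at $r=\eta$
and $\Gamma_2$ at $r=1$. The angular velocities of the cylinders are $\Omega_1=\Gamma_1/\eta^2$ and
$\Omega_2=\Gamma_2$. By reflection we may suppose that $\Gamma_2\geq0$, and our normalization is
$\max(|\Gamma_1|,\Gamma_2)=1$. The laminar solution is $\Gamma=Ar^2+B$. It satisfies Rayleigh's
criterion, marginal case included, exactly when
\be 0\leq\Gamma_1\leq\Gamma_2 \lb{rayleigh} \ee
or when the same inequalities hold after reversing both rotations.

Let $\langle\cdot\rangle$ denote the average in $z$. In this section all volume and surface
integrals are divided by $2\pi$ times the period, so that $\int_Df=\int_\eta^1\langle f\rangle\,r\,dr$.
Put
$$ g(t)=r\,\partial_r\langle\Gamma\rangle\big|_{r=\eta},\qquad \kappa=\eta^{-2}-1,\qquad
   d=\Gamma_2-\Gamma_1. $$
With this normalization the torque on the inner cylinder is $\nu(g-2\Gamma_1)$. By a
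{\it mean torque} $G$ we understand any limit point of its averages over $[1,T]$ as $T\to\infty$.
The mean torques on the two cylinders balance, and the mean dissipation equals the mean power
supplied, which is $G(\Omega_2-\Omega_1)$. Each bound on $G$ is thus also a bound on the dissipation.

\begin{Prop} Let $0<\nu\leq1$. There is a constant $C$, depending only on $\eta$, such that every
mean torque of every solution obeys the following bounds.

\smallskip
\noindent (i) If $0\leq\Gamma_1\leq\Gamma_2$, then $|G|\leq C\nu^{2/3}$. If moreover $\Gamma_1>0$, then
\be -(1+\Gamma_1)\leq\frac{G}{\nu}\leq\frac{1-\Gamma_1^2}{\kappa\Gamma_1}-2\Gamma_1. \lb{explicit} \ee

\noindent (ii) If $\Gamma_1<0\leq\Gamma_2$, then $|G|\leq C(\nu^{2/3}+\Gamma_1^2)$.

\smallskip
\noindent (iii) If $0\leq\Gamma_2<\Gamma_1$, then $|G|\leq C\big(\nu+(\Gamma_1-\Gamma_2)^{3/2}\big)$.
\end{Prop}

\noindent {\it Proof:} We need three relations. The first is (\ref{balance}), which now reads
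\be \frac{dF}{dt}+\nu(V+W)=\nu\big(\Gamma_2^2-\Gamma_1^2-\kappa\Gamma_1g\big). \lb{r1} \ee
The second is (\ref{e3}) for the function $\Gamma-\Gamma_2$, which also solves (\ref{gam}) and which
vanishes on the outer wall:
\be \frac{d}{dt}\int_D\frac{(\Gamma-\Gamma_2)^2}{2}+\nu S=\nu d\,(g+d). \lb{r2} \ee
For the third, put $\theta=\Gamma-\Gamma_1$ and average (\ref{gam}) in $z$ to obtain
$$ r\,\partial_t\langle\theta\rangle+\partial_r\big(r\langle v_r\theta\rangle\big)
   =\nu\,\partial_r\big(r\partial_r\langle\theta\rangle-2\langle\theta\rangle\big). $$
Let $0<\delta\leq\delta_0=(1-\eta)/2$. Multiplying by $\chi=(1-(r-\eta)/\delta)_+$ and integrating
in $r$ gives
\be g+\frac1\nu\frac{d}{dt}\int_D\chi\theta=\frac1\delta\int_\eta^{\eta+\delta}
   \Big(r\partial_r\langle\theta\rangle-2\langle\theta\rangle
   -\frac r\nu\langle v_r\theta\rangle\Big)dr. \lb{r3} \ee
On this layer the weight $w$ is bounded below by a positive constant, and both $\theta$ and $v_r$
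vanish at $r=\eta$. By the inequalities of Cauchy-Schwarz and Poincar\'e, the three terms on the right
are bounded respectively by
\be C\delta^{-1/2}W^{1/2},\qquad C\delta^{1/2}W^{1/2},\qquad C\nu^{-1}\delta\,V^{1/2}W^{1/2}.
   \lb{three} \ee

We next pass to long-time averages, which a subscript $T$ will indicate over $[1,T]$. The functionals
under the time derivatives in (\ref{r1})--(\ref{r3}) are bounded, and so is $V_T$, by the last paragraph
of the proof of Proposition 1. Relation (\ref{r1}) gives $W_T\leq1+\kappa|g_T|+o(1)$. Relation (\ref{r3})
with $\delta=\delta_0$ bounds $|g_T|$ by a constant times $W_T^{1/2}$, plus $o(1)$. Hence $W_T$ and $g_T$
are bounded, and so is $S_T$, by (\ref{r2}). Given a mean torque $G$, we may therefore choose a sequence
$T\to\infty$ along which all four averages converge. We denote the limits by overbars, so that
$G=\nu(\ol g-2\Gamma_1)$. They satisfy
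\be X:=\ol V+\ol W=\Gamma_2^2-\Gamma_1^2-\kappa\Gamma_1\ol g,\qquad \ol S=d\,(\ol g+d), \lb{avg} \ee
and, by (\ref{three}) and the Cauchy-Schwarz inequality in time,
$$ |\ol g|\leq C\,\ol W^{1/2}\big(\delta^{-1/2}+\nu^{-1}\delta\,\ol V^{1/2}\big). $$
Choosing $\delta=\min\{\delta_0,\ \nu^{2/3}\ol V^{-1/3}\}$, we conclude that
\be |\ol g|\leq C\,\ol W^{1/2}\big(1+\nu^{-1/3}\,\ol V^{1/6}\big)
   \leq C\nu^{-1/3}\big(1+X^{2/3}\big). \lb{flux} \ee

In case (i) we have $\Gamma_2=1$ and $d\geq0$. We claim that $\ol g\geq-d$. If $d>0$, this follows from
$\ol S\geq0$. If $d=0$, then $\ol W\leq\kappa\ol S=0$, and $\ol g=0$ by (\ref{flux}). Consequently
$X\leq1+\kappa$, and (\ref{flux}) gives $|\ol g|\leq C\nu^{-1/3}$. The lower bound in (\ref{explicit})
is the inequality $\ol g\geq-d$, and the upper bound is the inequality $X\geq0$.

In case (ii), (\ref{avg}) gives $X\leq1+\kappa|\Gamma_1||\ol g|$, so that
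$$ |\ol g|\leq C\nu^{-1/3}\big(1+|\Gamma_1|^{2/3}|\ol g|^{2/3}\big). $$
Young's inequality yields $|\ol g|\leq C(\nu^{-1/3}+\Gamma_1^2/\nu)$.

In case (iii) we have $\Gamma_1=1$ and $\beta:=-d\in(0,1]$. We may assume that $|\ol g|\geq\beta$,
since otherwise $|G|\leq3\nu$. Then (\ref{avg}) gives $\ol V\leq\kappa|\ol g|$ and
$\ol W\leq\kappa\ol S\leq2\kappa\beta|\ol g|$. The first inequality in (\ref{flux}) becomes
$$ |\ol g|\leq C\beta^{1/2}\big(|\ol g|^{1/2}+\nu^{-1/3}|\ol g|^{2/3}\big), $$
and Young's inequality yields $|\ol g|\leq C(\beta+\beta^{3/2}/\nu)$. $\Box$

\vspace{.2in}

\noindent The laminar torque is $-2\nu B$, which is non-zero except in rigid rotation. The order in $\nu$
of (\ref{explicit}) is therefore optimal. For fixed co-rotating speeds in the range (\ref{rayleigh}), no
axisymmetric motion can raise the torque above its laminar value by more than a factor independent of
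the Reynolds number. None of the constants depends on the axial period.

Cases (ii) and (iii) cover all of the Rayleigh-unstable speeds. They recover a bound of order one, and
they add that any anomalous torque must vanish as either edge of the stable range is approached. It
vanishes at least quadratically on the counter-rotating side, and at least like the power $3/2$ at the
line $\Gamma_1=\Gamma_2$.

The gain over Proposition 2 has a simple explanation. In Couette flow all of the angular momentum supplied
by the outer wall must be absorbed by the inner one. The torque can therefore be estimated at the inner
wall, where the weight $w$ does not degenerate.

\section{Convection with a Density Maximum}

The same argument needs no symmetry when the quadratic force is a buoyancy. This is the case in Veronis's
model of water near $4^\circ$C \cite{Veronis63}. Let $\Theta$ be the temperature, measured from that of
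maximum density. In diffusive units,
\be Pr^{-1}\big(\partial_t\bu+(\bu\cdot\nabla)\bu\big)+\nabla p=\Delta\bu+Ra\,\Theta^2\bfe_z,\qquad
    \partial_t\Theta+\bu\cdot\nabla\Theta=\Delta\Theta, \lb{bous} \ee
with $\nabla\cdot\bu=0$. The layer $0<z<1$ is horizontally periodic and has no-slip walls. We impose
$\Theta=\Theta_0$ at the bottom and $\Theta=\Theta_0+1$ at the top. Integrals are now taken per unit
horizontal area, and $\langle\cdot\rangle$ is the horizontal average. A {\it Nusselt number} $Nu$ is any
limit point of the time averages of $q=\langle\partial_z\Theta\rangle|_{z=0}$.

\begin{Prop} Let $Ra\geq1$ and $Pr>0$. Every smooth global solution of (\ref{bous}), in two or three
dimensions, satisfies
$$ Nu\leq C\big(Ra^{1/6}+\min(\Theta_0,0)^2\,Ra^{1/2}\big) $$
with an absolute constant $C$. If $\Theta_0>0$, then also $Nu\leq1+1/(2\Theta_0)$.
\end{Prop}

\noindent {\it Proof:} Redefine $V=\int|\nabla\bu|^2$ and $W=\int(1-z)|\nabla\Theta|^2$. Multiply the two
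equations by $\bu/Ra$ and by $2(1-z)\Theta$, respectively, and add. The buoyancy terms cancel, leaving
\be \frac{d}{dt}\int\Big[\frac{|\bu|^2}{2\,Pr\,Ra}+(1-z)\Theta^2\Big]+\frac{V}{Ra}+2W
    =1+2\Theta_0(1-q). \lb{b1} \ee
Multiplying the temperature equation by $\Theta-\Theta_0-1$, and by $\chi=(1-z/\delta)_+$ with
$\delta\leq1/2$, gives
$$ \frac{d}{dt}\int\frac{(\Theta-\Theta_0-1)^2}{2}+\int|\nabla\Theta|^2=q, $$
$$ q+\frac{d}{dt}\int\chi\Theta
   =\frac1\delta\int_0^\delta\big\langle\partial_z\Theta-u_z(\Theta-\Theta_0)\big\rangle\,dz. $$
The maximum principle and Poincar\'e's inequality bound $\Theta$, $\|\bu\|$ and the time averages of $V$.
We may thus pass to long-time averages exactly as in Proposition 3. The last two relations give
$$ Nu=\ol{\textstyle\int|\nabla\Theta|^2}\geq1,\qquad Nu\leq C\,\ol W^{1/2}\big(1+\ol V^{1/6}\big). $$
By (\ref{b1}), the non-negative quantity $X=\ol V/Ra+2\ol W$ equals $1+2\Theta_0(1-Nu)$. This proves the
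second assertion. It also shows that $X\leq1+2\alpha Nu$, where $\alpha=\max(-\Theta_0,0)$. Hence
$$ Nu\leq C\,Ra^{1/6}\big(1+\alpha^{2/3}Nu^{2/3}\big), $$
and Young's inequality proves the first assertion. $\Box$

\section{Final Remarks}

Propositions 2 and 3 show that, in the configurations driven from outside which they cover, a dissipative
anomaly requires a breaking of axial symmetry. They do not exclude one for general three-dimensional flows.
Without the symmetry, equation (\ref{gam}) acquires a pressure torque $-\partial_\phi p$. Its contribution
to (\ref{e3}) has no sign and no factor of viscosity. Non-axisymmetric disturbances can indeed be unstable
in Rayleigh-stable Couette flow, as the computations of Deguchi \cite{Deguchi17} show.

Two questions also remain within the axisymmetric class. We have not shown that the exponent $1/3$ in
Proposition 2, or the exponent $2/3$ for an inner cylinder at rest, is optimal. Nor have we shown that
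every axisymmetric solution converges to the laminar flow throughout the range (\ref{rayleigh}). When the
inner cylinder is at rest, (\ref{avg}) reduces to $\ol V+\ol W=1$, and the laminar flow has $W=1$. A
sustained meridional motion would therefore have to lower the mean of $W$ below its laminar value. It would
be interesting to know whether the equations permit this.

\begin{thebibliography}{99}

\bibitem{Rayleigh17} Lord Rayleigh, ``On the dynamics of revolving fluids,''
Proc. Roy. Soc. A {\bf 93}, 148--154 (1917).

\bibitem{Synge38} J. L. Synge, ``On the stability of a viscous liquid between rotating coaxial
cylinders,'' Proc. Roy. Soc. A {\bf 167}, 250--256 (1938).

\bibitem{JosephHung71} D. D. Joseph and W. Hung, ``Contributions to the nonlinear theory of stability of
viscous flow in pipes and between rotating cylinders,'' Arch. Rational Mech. Anal. {\bf 44}, 1--22 (1971).

\bibitem{Nickerson69} E. C. Nickerson, ``Upper bounds on the torque in cylindrical Couette flow,''
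J. Fluid Mech. {\bf 38}, 807--815 (1969).

\bibitem{Constantin94} P. Constantin, ``Geometric statistics in turbulence,''
SIAM Review {\bf 36}, 73--98 (1994).

\bibitem{DoeringConstantin92} C. R. Doering and P. Constantin, ``Energy dissipation in shear driven
turbulence,'' Phys. Rev. Lett. {\bf 69}, 1648--1651 (1992).

\bibitem{DingMarensi19} Z. Ding and E. Marensi, ``Upper bound on angular momentum transport in
Taylor-Couette flow,'' Phys. Rev. E {\bf 100}, 063109 (2019).

\bibitem{Kumar22} A. Kumar, ``Geometrical dependence of optimal bounds in Taylor-Couette flow,''
J. Fluid Mech. {\bf 948}, A11 (2022).

\bibitem{Busse07} F. H. Busse, ``Bounds on the momentum transport by turbulent shear flow in rotating
systems,'' J. Fluid Mech. {\bf 583}, 303--311 (2007).

\bibitem{PaparellaYoung02} F. Paparella and W. R. Young, ``Horizontal convection is non-turbulent,''
J. Fluid Mech. {\bf 466}, 205--214 (2002).

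\bibitem{Siggersetal04} J. H. Siggers, R. R. Kerswell and N. J. Balmforth, ``Bounds on horizontal
convection,'' J. Fluid Mech. {\bf 517}, 55--70 (2004).

\bibitem{Veronis70} G. Veronis, ``The analogy between rotating and stratified fluids,''
Annu. Rev. Fluid Mech. {\bf 2}, 37--66 (1970).

\bibitem{Ladyzhenskaya68} O. A. Ladyzhenskaya, ``Unique global solvability of the three-dimensional Cauchy
problem for the Navier-Stokes equations in the presence of axial symmetry,''
Zap. Nauchn. Sem. LOMI {\bf 7}, 155--177 (1968); see also {\it The Mathematical Theory of Viscous
Incompressible Flow}, 2nd ed. (Gordon and Breach, 1969).

\bibitem{Salmon88} R. Salmon, ``Hamiltonian fluid mechanics,''
Annu. Rev. Fluid Mech. {\bf 20}, 225--256 (1988).

\bibitem{Kato84} T. Kato, ``Remarks on zero viscosity limit for nonstationary Navier-Stokes flows with
boundary,'' in {\it Seminar on Nonlinear Partial Differential Equations} (Springer, 1984), pp. 85--98.

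\bibitem{Veronis63} G. Veronis, ``Penetrative convection,'' Astrophys. J. {\bf 137}, 641--663 (1963).

\bibitem{Deguchi17} K. Deguchi, ``Linear instability in Rayleigh-stable Taylor-Couette flow,''
Phys. Rev. E {\bf 95}, 021102(R) (2017).

\end{thebibliography}

\end{document}
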